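\documentclass{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\K}{\mathfrak k}
\newcommand{\B}{\mathcal B}
\newcommand{\E}{\mathcal E}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\hw}{\widehat w}

\begin{document}

\title{Whitehead doubling and the meridional rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that Whitehead doubling multiplies the meridional rank of a non-trivial knot by two if the twisting number is odd, if the absolute value of the twisting number is at least the meridional rank, or if the meridional rank is at most twice the genus. The same then holds for all further doublings. We also prove that meridional rank equals bridge number for every knot built from meridionally tame knots by connected sums, braid satellites and Whitehead doubles, in any order.
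\end{abstract}

\maketitle

\section{Introduction}

The \emph{meridional rank} $w(\K)$ of a knot $\K\subseteq \mathrm S^3$ is the least size of a set of meridians generating the knot group. It is at most the bridge number $b(\K)$, and Cappell and Shaneson asked whether the two always agree \cite[Problem~1.11]{Kirby}. The answer is yes for Montesinos knots \cite{BZ}, torus knots \cite{RZ}, knots of meridional rank two \cite{BZi}, certain iterated cables \cite{CH}, and many knots with Coxeter quotients \cite{BBK}. Boileau, Dutra, Jang and Weidmann \cite{BDJW} proved it for the knots obtained from \emph{meridionally tame} knots by connected sums and braid satellites. Two-bridge knots, torus knots and prime three-bridge knots are meridionally tame. Whitehead doubles are not.

Whitehead doubling multiplies the bridge number of a non-trivial knot by two; see \cite{Schubert} and \cite[Section~4]{Dutra}. The equality $w=b$ was obtained for doubles of two-bridge knots in \cite{BJW} and for a family of twisted doubles in \cite{BK}. Dutra \cite{Dutra} stated it for doubles of prime algebraically tame knots. Recently Gao, Gu, Li and Wang \cite{GGLW} proved it for all iterated untwisted doubles of two-bridge knots and for the first untwisted double of the square knot, leaving the further doubles of the square knot open. They also pointed out a gap in \cite[Lemma~3.1]{Dutra}, a lemma that we do not use.

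All these results concern special companions, for which $w=b$ is already known. We compare the meridional rank of a double with that of an arbitrary companion. Let $g(\K)$ denote the genus of $\K$.

\begin{theorem}\label{thm:double}
Let $\K_1$ be a non-trivial knot and let $\K$ be a $t$-twisted Whitehead double of $\K_1$, with either clasp. Assume that
\begin{equation}\label{eq:hyp}
t \text{ is odd},\quad\text{or}\quad |t|\ge w(\K_1),\quad\text{or}\quad 2g(\K_1)\ge w(\K_1).
\end{equation}
Then $w(\K)=2w(\K_1)$. Moreover, any knot obtained from $\K$ by $j\ge0$ further Whitehead doublings, with arbitrary twists and clasps, has meridional rank $2^{j+1}w(\K_1)$. In particular, each of these knots satisfies $w=b$ if and only if $\K_1$ does.
\end{theorem}

Thus for every companion at most finitely many twisting numbers are excluded, and none is excluded if $b(\K_1)\le 2g(\K_1)$. The latter holds for two-bridge knots and for the square knot.

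\begin{theorem}\label{thm:class}
Let $\mathcal K$ be the smallest class of knots which
\begin{enumerate}
\item contains the meridionally tame knots,
\item contains the $t$-twisted Whitehead doubles of every non-trivial knot $\K_1$ that satisfies $w(\K_1)=b(\K_1)$ and \eqref{eq:hyp}, and
\item is closed under connected sums, satellites with braid pattern, and arbitrary Whitehead doubles.
\end{enumerate}
Then $w(\K)=b(\K)$ for all $\K\in\mathcal K$.
\end{theorem}

Theorem~\ref{thm:class} contains the main theorems of \cite{BDJW} and \cite{Dutra}, and the equalities $w=b$ in \cite[Theorems~1.1 and~1.3]{GGLW}. Since tameness is destroyed by doubling, we replace it by a numerical invariant $\hw(\K)\le w(\K)$, defined in Section~\ref{sec:basic}. This invariant satisfies analogues of Schubert's theorems on the bridge number.

\begin{theorem}\label{thm:schubert}
Let $\K_1$ and $\K_2$ be non-trivial knots.
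\begin{enumerate}
\item If $\K$ is a satellite of $\K_1$ whose pattern has wrapping number $n$, then $\hw(\K)\ge n\,\hw(\K_1)$.
\item $\hw(\K_1\#\K_2)\ge\hw(\K_1)+\hw(\K_2)-1$.
\end{enumerate}
\end{theorem}

We do not know whether \eqref{eq:hyp} can be omitted from Theorem~\ref{thm:double}. It can be omitted when $\hw(\K_1)=w(\K_1)$, for instance when $\K_1\in\mathcal K$. Any failure of the formula $w(\K)=2w(\K_1)$ would answer the question of Cappell and Shaneson negatively; see Remark~\ref{rem:even}.

Like \cite{BDJW} and \cite{Dutra}, we use folds in graphs of groups. We do not, however, classify the meridional subgroups of the vertex groups. We only control their peripheral elements, by means of compact cores.

\section{Basic definitions}\label{sec:basic}

We write $E(\K)$ for the exterior of $\K$, $G(\K)$ for its fundamental group, and $P(\K)$ for the peripheral subgroup, which is generated by a meridian $m$ and the preferred longitude $l$. A subgroup is \emph{meridional} if it is generated by finitely many conjugates of $m$.

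\subsection{Satellite knots}\label{sub:sat}
Let $V\subseteq \mathrm S^3$ be an unknotted solid torus with meridian $m_V$ and preferred longitude $l_V$. Let $\K_0\subseteq V$ be a knot that lies in no ball of $V$. Its \emph{wrapping number} is the least number of points in which it meets a meridian disk. Identifying $V$ with a tubular neighborhood of a non-trivial knot $\K_1$ turns $\K_0$ into a satellite $\K$ of $\K_1$. Here $m_V=m_1$ and $l_V=l_1m_1^t$, where $m_1,l_1$ are the meridian and longitude of $\K_1$ and $t$ is the \emph{twisting number}.

Let $E$ be the exterior of $\K_0$ in $V$. Both of its boundary tori are incompressible, and
\[
G(\K)=A\ast_C B,\qquad A=\pi_1(E),\quad B=G(\K_1),\quad C=\langle m_V,l_V\rangle=P(\K_1).
\]
Let $P_0=P(\K)\le A$ be the group of the inner torus of $E$, and let $x\in P_0$ be the meridian of $\K_0$. Let $N$ be the kernel of $A\to\pi_1(V)\cong\mathbb Z$. It contains $x$. For every $Z\le C$ the subgroup $NZ$ is normal in $A$, and
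\begin{equation}\label{eq:NZ}
NZ\cap C=\langle m_V\rangle Z .
\end{equation}

\subsection{Rank functions}
Let $(\Gamma,P,m)$ be either $(G(\K),P(\K),m)$ for a knot $\K$, or $(A,P_0,x)$. The conjugates of $m$ in $\Gamma$ are called meridians.

\begin{definition}
A \emph{rank function} on $\Gamma$ is a function $\rho$ from the subgroups of $\Gamma$ to $\mathbb N_0\cup\{\infty\}$ which is invariant under conjugation, non-decreasing under inclusion, and satisfies:
\begin{enumerate}
\item[(R1)] $\rho(1)=0$ and $\rho(\langle m\rangle)\le1$.
\item[(R2)] $\rho(\langle U,U'\rangle)\le\rho(U)+\rho(U')$.
\item[(R3)] $\rho(\langle U,U'\rangle)\le\rho(U)+\rho(U')-1$ if $U\cap U'$ contains a meridian.
\item[(R4)] $\rho(\langle U,m\rangle)=\rho(U)$ if $U\cap P\ne1$.
\end{enumerate}
We define $\hw(\K)$ as the maximum of $\rho(G(\K))$ over all rank functions on $G(\K)$.
\end{definition}

The function equal to $1$ on all non-trivial subgroups is a rank function. By (R1) and (R2) we have $\hw(\K)\le w(\K)$. By (R3), $\rho(U)\ge1$ whenever $U$ contains a meridian.

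Following \cite{BDJW}, a non-trivial knot $\K$ is \emph{meridionally tame} if every subgroup $U$ generated by fewer than $b(\K)$ meridians has the following property. If $U\cap gP(\K)g^{-1}\neq1$, then this intersection is generated by $gmg^{-1}$, and $gmg^{-1}$ belongs to a meridional generating set of $U$ of least size. The algebraically tame knots of \cite{Dutra} are meridionally tame.

\begin{lemma}\label{lem:tame}
If $\K$ is meridionally tame, then $\hw(\K)=b(\K)$.
\end{lemma}

\begin{proof}
Let $\rho(U)$ be the least $r$ such that $U$ lies in a subgroup generated by $r$ meridians. Then $\rho\le w(\K)$, and $w(\K)=b(\K)$ because $G(\K)$ does not have the property above. Conditions (R1) and (R2) are clear. Conditions (R3) and (R4) are clear if a value on the right equals $b(\K)$, and otherwise they follow from tameness.
\end{proof}

We will need a family of rank functions on the pattern group.

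\begin{definition}
A \emph{pattern system of width $n\geq1$} consists of a set $\cZ$ of subgroups of $C$, non-empty and closed under taking subgroups, and rank functions $\rho_Z$ on $A$, for $Z\in\cZ$, such that:
\begin{enumerate}
\item[(P1)] $\rho_Z(Z)=0$, and $\rho_{Z'}\le\rho_Z$ if $Z\le Z'$.
\item[(P2)] If $\rho_Z(H)<\infty$, then $H\le NZ$.
\item[(P3)] If $\rho_Z(H)<n$, then $H\cap C\le Z$.
\end{enumerate}
\end{definition}

\subsection{Marked trees}
We use a version of the folds of \cite{BF,KMW}. Let $G$ be an amalgamated product of two groups over a finitely generated abelian group, and let $T$ be its Bass--Serre tree.

A \emph{marked tree} $\B$ consists of a finite tree $Y$ with at least one edge, a graph morphism $Y\to T$, written $y\mapsto\bar y$, and a subgroup $H_y\le G_{\bar y}$ for every vertex $y$. Let $H(\B)$ be the group generated by all $H_y$. The group of an edge $e=yz$ is $H_e=H_y\cap H_z\le G_{\bar e}$. An element $g\in G$ acts on marked trees by replacing $\bar y$ with $g\bar y$ and $H_y$ with $gH_yg^{-1}$.

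Suppose that $e_1=yz_1$ and $e_2=yz_2$ are distinct edges and that $h\bar e_2=\bar e_1$ for some $h\in H_y$. The \emph{fold} based at $y$ first applies $h$ to $e_2$ and to the branch of $Y$ beyond it. It then identifies $e_1$ with $e_2$, and gives the merged vertex the group $\langle H_{z_1},hH_{z_2}h^{-1}\rangle$. This does not change $H(\B)$.

We call $\B$ \emph{folded} if no fold applies and $H_y\cap G_{\bar e}=H_z\cap G_{\bar e}$ for every edge $e=yz$. In that case the Bass--Serre tree of the tree of groups $(H_y,H_e)$ maps to $T$ locally injectively, hence injectively; compare \cite{Bass}. Its image is an $H(\B)$-invariant subtree with quotient $Y$, and
\begin{equation}\label{eq:folded}
H(\B)\cap G_{\bar y}=H_y\quad\text{for all vertices } y.
\end{equation}

\begin{definition}
A \emph{cost} is a $G$-invariant function $c$ from marked trees to $\mathbb N_0\cup\{\infty\}$ such that:
\begin{enumerate}
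\item[(C1)] $c$ does not increase under a fold, or when a new edge is attached whose free end has trivial group.
\item[(C2)] If $c(\B)<\infty$ and $H_y\cap G_{\bar e}\ne H_z\cap G_{\bar e}$ for an edge $e=yz$, then $H_y$ and $H_z$ can be enlarged, without increasing $c$, so that $H_e$ becomes strictly larger.
\end{enumerate}
For $U\le G$ put $\rho_c(U)=\min\{c(\B)\mid U\le H(\B)\}$.
\end{definition}

The function $\rho_c$ is invariant under conjugation and non-decreasing.

\begin{lemma}\label{lem:fold}
Let $\rho_c(U)<\infty$ and let $v$ be a vertex of $T$. There is a folded marked tree $\B$ with $U\le H(\B)$ and $c(\B)=\rho_c(U)$ which has a vertex $y$ with $\bar y=v$. For this vertex, $U\cap G_v\le H_y$.
\end{lemma}

\begin{proof}
Take a marked tree realizing $\rho_c(U)$ and attach a path with trivial groups so that $v$ lies in its image. Apply folds and (C2) as long as possible. This terminates, since folds decrease the number of edges and edge stabilizers contain no infinite ascending chain of subgroups. The resulting $\B$ is folded, and its image contains an $H(\B)$-translate of $v$. Translate $\B$ back by an element of $H(\B)$ and use \eqref{eq:folded}.
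\end{proof}

\section{Peripheral elements of meridional subgroups}

For a non-trivial finitely generated torsion-free group $U$ put $\beta(U)=1+b_1^{(2)}(U)$, where $b_1^{(2)}$ is the first $L^2$-Betti number \cite{Lueck}, and put $\beta(1)=0$. Then $\beta(U)$ is at most the number of generators of $U$, and $\beta(U)=1$ if $U\neq1$ is abelian. By \cite[Section~7]{PT}, for finitely generated subgroups of a torsion-free group,
\begin{equation}\label{eq:PT}
\beta(\langle U,U'\rangle)\le\beta(U)+\beta(U')-1\quad\text{if } U\cap U'\ne1.
\end{equation}
It follows that $\beta(\langle U,U'\rangle)\le\beta(U)+\beta(U')$ in general: apply \eqref{eq:PT} twice, using a two-generator subgroup that meets both $U$ and $U'$ non-trivially.

The next lemma is a three-dimensional analogue of the covering space argument in \cite[Section~3]{BDJW}. Let $M$ be $E(\K_1)$ or $E$, and let $m$ be $m_1$ or $x$ respectively. Fix a flat metric on $\partial M$.

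\begin{lemma}\label{lem:core}
Let $U\le\pi_1(M)$ be generated by meridians $z_1,\dots,z_r$. Let $Q$ be the group of a boundary torus of $M$, and assume that $U\cap hQh^{-1}\ne1$. Then one of the following holds.
\begin{enumerate}
\item[(a)] This torus is the one carrying $m$, and $hmh^{-1}$ is conjugate in $U$ to some $z_i$.
\item[(b)] $U\cap hQh^{-1}=\langle hsh^{-1}\rangle$ is cyclic, and there is an immersion $\Delta\to M$ of a compact connected planar surface with $p+1$ boundary curves, where $p\le\beta(U)$. One of these curves represents $s$ and the others are meridians. All of them are geodesics of $\partial M$, and a collar of $\partial\Delta$ is mapped into $\partial M$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\widetilde M$ be the cover of $M$ corresponding to $U$. Each $z_i$ is represented, up to conjugacy in $U$, by a simple closed geodesic $\gamma_i\subseteq\partial\widetilde M$ lifting a meridian, and we take the $\gamma_i$ disjoint. Let $S$ be the component of $\partial\widetilde M$ corresponding to the coset $hQ$. It is an open annulus or a torus. If $S$ contains some $\gamma_i$, then (a) holds. Assume that it contains none.

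By the relative core theorem \cite{McC}, any compact subsurface of $\partial\widetilde M$ lies in the boundary of a compact submanifold $W\subseteq\widetilde M$ with $\pi_1(W)=U$. Choose the subsurface to contain neighborhoods of the $\gamma_i$, and also $S$ if $S$ is a torus, or a neighborhood of a geodesic core $\sigma$ of $S$ if $S$ is an annulus. Cap off any spheres in $\partial W$ with balls. Attaching $2$-handles to $W$ along the $\gamma_i$ gives a compact simply connected $3$-manifold. Its boundary therefore consists of spheres $S_1,\dots,S_k$. In particular $S$ is not a torus.

Let $q_j$ be the number of disks in $S_j$ that come from the $2$-handles. Then $q_j\ge2$, because $\partial W$ has no spheres and meridians are non-trivial. Moreover
\[
\sum_j(q_j-2)=-\chi(\partial W)=-2\chi(W)\le 2b_1^{(2)}(U),
\]
since $\chi(W)=b_2^{(2)}(W)-b_1^{(2)}(U)$. Hence $q_j\le2\beta(U)$ for all $j$. The curve $\sigma$ splits some $S_j$ into two disks, and one of them contains $p\le\beta(U)$ of the handle disks. Removing these leaves a surface $\Delta\subseteq\partial W$ whose projection to $M$ is as in (b).
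\end{proof}

\subsection{The companion}
The parity argument below is the usual computation with the spin structure of a surface in $\mathrm S^3$; compare \cite{Johnson}.

\begin{lemma}\label{lem:companion}
Let $U\le G(\K_1)$ be generated by meridians $z_1,\dots,z_r$, and assume that $U$ contains $h(l_1m_1^t)^kh^{-1}$ for some $k\ne0$. If $t$ is odd, or $r<|t|$, or $r<2g(\K_1)$, then $hm_1h^{-1}$ is conjugate in $U$ to some $z_i$.
\end{lemma}

\begin{proof}
Suppose that the conclusion fails. Then Lemma~\ref{lem:core}(b) holds with $p\le r$. Since $l_1m_1^t$ is primitive in $P(\K_1)$, we may take $s=(l_1m_1^t)^j$ with $j\ge1$. We show that $|t|\le p$, that $2g(\K_1)\le p$, and that $t$ is even.

The first inequality holds because $\partial\Delta$ is null-homologous in $E(\K_1)$. The surface $\Delta$ represents $\pm j$ times the class of a Seifert surface in $H_2(E(\K_1),\partial E(\K_1))$, and $p\geq1$ since $s\ne1$. The Thurston norm computed with singular surfaces equals the one computed with embedded surfaces \cite[Corollary~6.18]{Gabai}. Hence $j(2g(\K_1)-1)\le-\chi(\Delta)=p-1$, which gives the second inequality.

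For the parity, fix a parallelization of $\mathrm S^3$. Let $\Sigma$ be a compact connected oriented surface with boundary, immersed in $\mathrm S^3$. Along each boundary curve the tangent, conormal and normal vectors define a loop in $\mathrm{SO}(3)$. The classes of these loops in $\pi_1(\mathrm{SO}(3))=\mathbb Z/2$ add up to $\chi(\Sigma)$ modulo $2$. To see this, compare them with the frame determined by a nowhere zero vector field on $\Sigma$, which extends over $\Sigma$, and apply the Poincar\'e--Hopf theorem.

A parallel frame field on the flat torus $\partial E(\K_1)$ defines a map from the torus to $\mathrm{SO}(3)$, hence a homomorphism $\xi\colon P(\K_1)\to\mathbb Z/2$. Suppose that $\Sigma$ has a boundary curve which is a geodesic of the torus, and that $\Sigma$ is tangent or orthogonal to the torus along this curve. Then the class of its loop is the value of $\xi$ on the curve. A meridian disk and a Seifert surface give $\xi(m_1)=\xi(l_1)=1$. The surface $\Delta$ gives $\xi(s)+p\equiv1-p$. So $j(1+t)\equiv\xi(s)\equiv1$ modulo $2$, and $t$ is even.
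\end{proof}

\subsection{General patterns}

\begin{lemma}\label{lem:loop}
Let $(D^2,\partial D^2)\to(V,\partial V)$ be a map whose boundary is essential in $\partial V$. Assume that it is transverse to $\K_0$ and that the preimage of $\K_0$ has $p$ points. Then the wrapping number of $\K_0$ is at most $p$.
\end{lemma}

\begin{proof}
We count intersection points in the tower proof of the loop theorem \cite[Theorem~3.1]{Hatcher}. Arrange that the singular disk meets a tubular neighborhood of $\K_0$ in $p$ disjoint meridian disks. The regular neighborhoods in the tower can then be chosen to meet the preimage of $\K_0$ in $p$ short arcs.

At the top of the tower one finds a simple closed curve, lying on a boundary sphere of such a neighborhood, which projects to an essential curve in $\partial V$. This sphere meets the preimage of $\K_0$ in at most $2p$ points. So one of the two disks bounded by the curve contains at most $p$ of them.

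In descending the tower, the double curves can be taken to miss the preimage of $\K_0$. Each is removed by cutting the disk along its preimage and regluing some of the pieces, and no piece is used twice. Thus the number of intersection points never increases, and we end with a meridian disk of $V$ meeting $\K_0$ in at most $p$ points.
\end{proof}

\begin{proposition}\label{prop:general}
A pattern of wrapping number $n$ has a pattern system of width $n$ with $\cZ=\{1\}$.
\end{proposition}

\begin{proof}
Let $\rho_1(H)$ be the least integer $r$ such that $H$ lies in a meridional subgroup $U\le A$ with $\beta(U)\le r$, and let $\rho_1(H)=\infty$ if there is none. Conditions (R1)--(R3) follow from the properties of $\beta$. If $1\ne s\in U\cap P_0$, then \eqref{eq:PT}, applied to $U$ and the abelian group $\langle s,x\rangle$, gives $\beta(\langle U,x\rangle)\le\beta(U)$. This proves (R4).

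Conditions (P1) and (P2) are clear. For (P3), let $U$ be meridional with $U\cap C\ne1$. Lemma~\ref{lem:core}(b) applies to the torus $\partial V$. Push the interior of $\Delta$ off $\partial E$ and cap off its $p$ meridians with meridian disks of $\K_0$. Lemma~\ref{lem:loop} gives $n\le p\le\beta(U)$.
\end{proof}

\section{The pattern space of a Whitehead double}

Now let $\K_0$ be the Whitehead pattern. The two clasps are mirror images, so it suffices to treat one of them. In this section we write $m=m_V$ and $l=l_V$. The presentation in \cite[Section~3]{Dutra} says that $A$ is generated by $x$ and $l$ subject to $[m,l]=1$, where
\begin{equation}\label{eq:mV}
m=x_2x^{-1}x_2^{-1}x,\qquad x_2=l^{-1}xl .
\end{equation}
With $a=x_2^{-1}x$ this becomes
\begin{equation}\label{eq:HNN}
A=\langle\, m,l,a,x\mid [m,l]=1,\ \ xax^{-1}=am^{-1},\ \ xlx^{-1}=lma^{-1}\,\rangle .
\end{equation}
The longitude of $\K_0$ is $\ell=x^{-1}lxl^{-1}x^{-1}l^{-1}xl=lal^{-1}a^{-1}$, see \cite[Section~2.2]{GGLW}, and $P_0=\langle x,\ell\rangle$.

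\begin{lemma}\label{lem:filling}
Let $Z\le C$ satisfy $Z\cap\langle l\rangle=1$, and let $\bar A$ be the quotient of $A$ by the normal closure of $Z$.
\begin{enumerate}
\item There is a homomorphism $\bar A\to\mathbb Z$ which kills $C$ and sends $x$ to $1$. The groups $C/Z$ and $P_0$ embed in $\bar A$.
\item If $\langle x\rangle\cap gP_0g^{-1}\ne1$ in $\bar A$, then $gxg^{-1}=x$ in $\bar A$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Put $Q=C/Z$ and $a'=am^{-1}$. Since $l$ has infinite order in $Q$, the subgroups $F=\langle l,a\rangle$ and $F'=\langle l,a'\rangle$ of $Q\ast\langle a\rangle$ are free of rank two. By \eqref{eq:HNN}, $\bar A$ is the HNN extension of $Q\ast\langle a\rangle$ with stable letter $x$ along the isomorphism $F\to F'$ given by $a\mapsto a'$ and $l\mapsto la'^{-1}$. The exponent sum of $x$ is the required homomorphism. The embeddings follow, since $\ell$ is a non-trivial element of $F$.

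(2) We first find an automorphism $\phi$ of $F$ which fixes $\ell$ and satisfies
\begin{equation}\label{eq:phi}
xux^{-1}=\phi(u)\quad\text{whenever } u\in F \text{ and } xux^{-1}\in F.
\end{equation}
If $m\in\langle l\rangle$ in $Q$, then $F'=F$ and we take conjugation by $x$. Assume that $m\notin\langle l\rangle$. A reduced word in $l$ and $a'$ gives, on substituting $a'=am^{-1}$, a reduced word in $Q\ast\langle a\rangle$. Each letter $a'$ contributes $m^{-1}$ to the element of $Q$ on its right, and each letter $a'^{-1}$ contributes $m$ to the element of $Q$ on its left. The word lies in $F$ only if these contributions cancel, that is, only if the exponents of the letters $a'^{\pm1}$ read $+,-,\dots,+,-$. Hence $F\cap F'=\langle l,ala^{-1}\rangle$. The isomorphism $\psi\colon F'\to F$ with $\psi(l)=l$ and $\psi(a')=a$ is the identity on this group, which contains $\ell$. So $\phi(u)=\psi(xux^{-1})$ works.

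By (1), the hypothesis of (2) means that $x^j=gx^j\ell^kg^{-1}$ with $j\ne0$. In the Bass--Serre tree of the HNN extension, $x$ translates an axis $L$ by one edge, and $\ell$ fixes $L$ pointwise. Thus $g$ preserves $L$ and its direction. Multiplying $g$ on the right by a power of $x$, we may assume that $g$ fixes $L$ pointwise. Then $x^igx^{-i}\in F$ for all $i$. By \eqref{eq:phi} we have $x^igx^{-i}=\phi^i(g)$, and so $\phi^j(g)=g\ell^k$. It remains to show that $\phi(g)=g$. We may assume that $g\notin\langle\ell\rangle$.

We use the Nielsen--Thurston order; see \cite{SW}. View $F$ as the group of a hyperbolic one-holed torus with geodesic boundary $\ell$. By Nielsen's theorem, $\phi$ is induced by a homeomorphism fixing the boundary pointwise. The cosets $u\langle\ell\rangle$ correspond to the boundary lines of the universal cover. Those other than $\langle\ell\rangle$ are therefore linearly ordered. Both $\phi$ and left multiplication by $\ell$ preserve this order, and every $\ell$-orbit is unbounded in both directions.

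Since $\phi^j$ fixes $g\langle\ell\rangle$, so does $\phi$. Write $\phi(g)=g\ell^d$. The coset $g^{-1}\langle\ell\rangle$ lies between two cosets of the form $\ell^ig\langle\ell\rangle$, and these are fixed by $\phi$. Its $\phi$-orbit $\{\ell^{-di}g^{-1}\langle\ell\rangle\mid i\in\mathbb Z\}$ is therefore bounded. Hence $d=0$.
\end{proof}

\begin{proposition}\label{prop:whitehead}
The Whitehead pattern has a pattern system of width $2$ with $\cZ=\{Z\le C\mid Z\cap\langle l_V\rangle=1\}$.
\end{proposition}

\begin{proof}
Let $Z\in\cZ$, and let $\bar H$ denote the image of $H\le A$ in $\bar A$. Put $\rho_Z(H)=\infty$ if $H\not\le NZ$. Otherwise put $\rho_Z(H)=0$ if $\bar H=1$, put $\rho_Z(H)=1$ if $1\ne\bar H\le\langle x'\rangle$ for some conjugate $x'$ of $x$, and put $\rho_Z(H)=2$ in the remaining cases.

Conditions (R1), (R2), (P1) and (P2) are clear. By Lemma~\ref{lem:filling}(1), the only conjugate of $x$ in $\langle x'\rangle$ is $x'$, which gives (R3). The same part shows that $\langle x'\rangle$ meets the embedded subgroup $C/Z$ trivially, which gives (P3). Finally, let $H\cap P_0\ne1$. Then $\bar H$ meets $P_0$ non-trivially, so $\rho_Z(H)\neq0$. If $\rho_Z(H)=1$, then $\bar H\le\langle x\rangle$ by Lemma~\ref{lem:filling}(2). Since $x\in N$, this proves (R4).
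\end{proof}

\section{Meridional rank of satellites}

Let $G=G(\K)=A\ast_CB$ be as in Subsection~\ref{sub:sat}. Let $v_0$ and $v_1$ be the vertices of $T$ fixed by $A$ and $B$. For an edge $e=gC$ of $T$ and $s\in C$ put $s_e=gsg^{-1}$. This is well defined because $C$ is abelian. We define $Z_e$ for $Z\le C$ in the same way, and we write $m_e=(m_V)_e$.

We consider pairs $(U,\E)$, where $U\le B$ and $\E$ is a finite set of edges of $T$ at $v_1$ with $m_e\in U$ for all $e\in\E$. The group $B$ acts on these pairs.

\begin{proposition}\label{prop:main}
Fix a pattern system $(\cZ,\rho_Z)$ of width $n$. Let $\kappa$ be a bounded $B$-invariant function from pairs to $\mathbb N_0$ such that:
\begin{enumerate}
\item[(K1)] $\kappa(1,\emptyset)=0$, $\kappa(\langle m_e\rangle,\{e\})\le1$, and $\kappa(U,\E')\le\kappa(U,\E)$ if $\E'\subseteq U\E$.
\item[(K2)] $\kappa(\langle U,U'\rangle,\E\cup\E')\le\kappa(U,\E)+\kappa(U',\E')$, with strict inequality if $\E\cap\E'\ne\emptyset$.
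\item[(K3)] If $e$ is an edge at $v_1$ and $Z_e\le U$ for some subgroup $Z\le C$ with $Z\notin\cZ$, then $\kappa(\langle U,m_e\rangle,\E\cup\{e\})\le\kappa(U,\E)$.
\end{enumerate}
Then $\hw(\K)\ge n\,\kappa(B,\emptyset)$.
\end{proposition}

\begin{proof}
We construct a cost $c$ and show that $\rho_c$ is a rank function with $\rho_c(G)\ge n\kappa(B,\emptyset)$.

Let $\B$ be a marked tree. Its vertices over the orbit of $v_0$ are \emph{pattern vertices}, denoted by $u$. The others are \emph{companion vertices}, denoted by $y$. We identify $G_{\bar u}$ with $A$ by conjugation. This is unique up to inner automorphisms, so the number $\rho_Z(H_u)$ and the condition $H_u\le NZ$ are well defined. Let $Z(u)\le C$ be generated by all $s\in C$ such that $s_{\bar e}\in H_y$ for some edge $e=uy$.

A \emph{collapse} $\theta$ of $\B$ assigns an element $\theta_y\in G$ to each companion vertex, and an edge $\theta(u)$ at $v_1$ to each pattern vertex, so that
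\[
\theta_y\bar e=\theta(u)\quad\text{for every edge } e=uy.
\]
Collapses exist because $Y$ is a tree and $G$ is transitive on the edges of $T$. For a set $X$ of pattern vertices put
\[
U_\theta=\langle\,\theta_yH_y\theta_y^{-1}\ (\text{all } y),\ \ m_{\theta(u)}\ (u\in X)\,\rangle\le B,\qquad
r(\B,X)=\max_\theta\kappa(U_\theta,\theta(X)).
\]
For every collapse $\theta$ and every pattern vertex $u$ we have
\begin{equation}\label{eq:Zu}
Z(u)_{\theta(u)}\le U_\theta .
\end{equation}
For $u\in X$ let $c_u=0$ if $H_u\le NZ(u)$, and $c_u=\infty$ otherwise. For $u\notin X$ let
\[
c_u=\min\{\rho_Z(H_u)\mid Z\in\cZ,\ Z\le Z(u)\}.
\]
In both cases $c_u<\infty$ implies $H_u\le NZ(u)$, and $c_u$ does not increase when $Z(u)$ grows. Define
\[
c(\B,X)=n\,r(\B,X)+\sum_uc_u,\qquad c(\B)=\min_Xc(\B,X).
\]
This function is $G$-invariant. Below we always start from a set $X$ that realizes a finite value of $c(\B)$.

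\smallskip\noindent\emph{Step 1: Activation.} Let $u\notin X$ satisfy $H_u\le NZ(u)$. To \emph{activate} $u$ means to add it to $X$. This makes $c_u=0$ and, by (K1) and (K2), increases $r$ by at most one. If $Z(u)\notin\cZ$, then $r$ does not increase at all, by \eqref{eq:Zu} and (K3).

\smallskip\noindent\emph{Step 2: Merging pattern vertices.} Suppose that $u_1$ and $u_2$ lie over the same vertex of $T$ and are identified to a vertex $u$, with $H_u=\langle H_{u_1},H_{u_2}\rangle$ and $Z(u)\ge Z(u_1)Z(u_2)$. Then $H_u\le NZ(u)$.

If $u_1$ or $u_2$ lies in $X$, we put $u$ in $X$, and $c_u=0$. Otherwise let $Z_i$ realize $c_{u_i}$. If $Z_1Z_2\in\cZ$, we estimate $c_u$ by $\rho_{Z_1Z_2}(H_u)$, using (P1) and (R2). If $Z_1Z_2\notin\cZ$, then $Z(u)\notin\cZ$, and we activate $u$ without increasing $r$. In every case
\begin{equation}\label{eq:merge}
c_u\le c_{u_1}+c_{u_2}.
\end{equation}
Suppose in addition that $H_{u_1}\cap H_{u_2}$ contains a meridian of $G_{\bar u}$, and that $u_1$ and $u_2$ are not both in $X$. Then \eqref{eq:merge} is strict. Indeed, either $c_u=0$ and the right side is positive, or (R3) applies to $\rho_{Z_1Z_2}$.

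\smallskip\noindent\emph{Step 3: Condition} (C1). Attaching an edge with trivial group at its free end changes neither $r$ nor the sum of the $c_u$. Let $\B'$ be obtained by a fold, using the element $h$, and let $X'$ be the image of $X$. We denote a vertex and its image by the same letter. The groups $Z(u)$ can only grow under the fold. By Step~2 it is thus enough to show that $r(\B',X')\le r(\B,X)$.

Let $\theta'$ be a collapse of $\B'$. Put $k=1$ if the fold is based at a pattern vertex, and $k=\theta'_{y_0}h\theta'^{-1}_{y_0}$ if it is based at a companion vertex $y_0$. Define $\theta$ to agree with $\theta'$ outside the branch moved by $h$, and on that branch put
\[
\theta_y=k^{-1}\theta'_yh,\qquad\theta(u)=k^{-1}\theta'(u).
\]
This is a collapse of $\B$. The condition on the folded edge $e_2$ follows from $h\bar e_2=\bar e_1$, and the other conditions are immediate. The generators of $U_\theta$ and $U_{\theta'}$ coming from the moved branch differ by conjugation by $k$, and the other generators agree. In the second case $k$ lies in $\theta_{y_0}H_{y_0}\theta_{y_0}^{-1}$, which is a subgroup of both groups. So in both cases $U_{\theta'}=U_\theta$ and $\theta'(X')\subseteq U_\theta\,\theta(X)$. Now apply (K1).

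\smallskip\noindent\emph{Step 4: Condition} (C2). Let $e=uy$ be an edge with $H_u\cap G_{\bar e}\ne H_y\cap G_{\bar e}$. By Step~1 we may assume that either $u\in X$, or else $c_u<n$ and $Z(u)\in\cZ$. Put $D=\langle m_V\rangle Z(u)$ in the first case and $D=Z(u)$ in the second.

The group $D_{\bar e}$ contains $H_y\cap G_{\bar e}$ by the definition of $Z(u)$. It contains $H_u\cap G_{\bar e}$ by \eqref{eq:NZ} in the first case and by (P3) in the second. Adjoin $D_{\bar e}$ to both $H_u$ and $H_y$. Then $H_e$ becomes strictly larger. By \eqref{eq:Zu} no group $U_\theta$ changes. The number $c_u$ does not increase, because $D\le NZ(u)$ in the first case and $\rho_{Z(u)}(Z(u))=0$ in the second. For the other pattern vertices $u'$, only $Z(u')$ can change, and it grows. Hence $c$ is a cost.

\smallskip\noindent\emph{Step 5: $\rho_c$ is a rank function.} For (R1), use the single edge $v_0v_1$ with groups $1$ or $\langle x\rangle$ at $v_0$ and $1$ at $v_1$.

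Let $\rho_c(U_1)$ and $\rho_c(U_2)$ be finite. Lemma~\ref{lem:fold} gives marked trees $\B_i$ realizing these values, with optimal sets $X_i$ and with vertices $u_i$ over $v_0$. Glue the trees by identifying $u_1$ with $u_2$. A collapse of the union restricts to collapses of $\B_1$ and $\B_2$ with the same value at the glued vertex. By (K2), the new value of $r$ is at most $r(\B_1,X_1)+r(\B_2,X_2)$, and it is smaller if $u_1\in X_1$ and $u_2\in X_2$. Together with \eqref{eq:merge} this proves (R2).

For (R3) we may assume that $x\in U_1\cap U_2$. Then $x\in H_{u_1}\cap H_{u_2}$. So either the inequality for $r$ or the inequality \eqref{eq:merge} is strict.

For (R4), let $U\cap P_0\ne1$ and $\rho_c(U)<\infty$. Lemma~\ref{lem:fold} gives a marked tree realizing $\rho_c(U)$ with a vertex $u$ over $v_0$, and $H_u\cap P_0\ne1$. Adjoining $x$ to $H_u$ does not change $c_u$. This follows from $x\in N$ if $u\in X$, and from (R4) for the functions $\rho_Z$ otherwise.

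\smallskip\noindent\emph{Step 6: The value on $G$.} By (R1) and (R2), $\rho_c(G)$ is finite. Lemma~\ref{lem:fold} gives a marked tree realizing it with a vertex $y$ such that $H_y=B$. Then $U_\theta=B$ for every collapse, and $\rho_c(G)\ge n\kappa(B,\emptyset)$ by (K1).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:schubert}(1)]
Use the pattern system of Proposition~\ref{prop:general}, and put $\kappa(U,\E)=\rho(U)$ for a rank function $\rho$ on $G(\K_1)$. Conditions (K1)--(K3) follow from (R1)--(R4). Now apply Proposition~\ref{prop:main}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm01}]
\renewcommand{\qedsymbol}{}
\end{proof}
\vspace{-2\baselineskip}

\begin{proof}[Proof of Theorem~\ref{thm:double}]
Put $w_1=w(\K_1)$. We first check that $w(\K)\le2w_1$, for any twisting number. Let $B$ be generated by the meridians $g_im_Vg_i^{-1}$, $1\le i\le w_1$, with $g_1=1$. By \eqref{eq:mV}, the $2w_1$ meridians $g_ixg_i^{-1}$ and $g_ix_2g_i^{-1}$ generate a subgroup containing $B$. It contains $l_V$ and $x$, hence also $A$.

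For the lower bound we use the pattern system of Proposition~\ref{prop:whitehead}. Say that a finite set of meridians of $\K_1$ is \emph{adapted} to $(U,\E)$ if it generates $U$ and contains a $U$-conjugate of $m_e$ for each $e\in\E$. Let $\kappa(U,\E)$ be the least size of an adapted set if there is one of size less than $w_1$, and let $\kappa(U,\E)=w_1$ otherwise. Then $\kappa(B,\emptyset)=w_1$, and (K1) is clear.

Condition (K2) is clear if one of the terms on the right equals $w_1$, since $\kappa(U,\E)\ge1$ when $\E\ne\emptyset$. Otherwise take the union of two adapted sets. If $e\in\E\cap\E'$, first conjugate these sets by elements of $U$ and $U'$ respectively, so that both contain $m_e$.

For (K3) we may assume that there is an adapted set of size $r=\kappa(U,\E)<w_1$. Since $Z\notin\cZ$, the group $U$ contains a non-trivial power of $(l_V)_e$, where $l_V=l_1m_1^t$. By \eqref{eq:hyp} and Lemma~\ref{lem:companion}, $m_e$ is conjugate in $U$ to a member of the adapted set. So the same set is adapted to $(U,\E\cup\{e\})$.

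Proposition~\ref{prop:main} now gives
\begin{equation}\label{eq:hat}
\hw(\K)=w(\K)=2w_1 .
\end{equation}
The Whitehead pattern has wrapping number two. So each further doubling at least doubles $\hw$, by Theorem~\ref{thm:schubert}(1), and at most doubles $w$, by the first paragraph. This gives the formula for iterated doubles. The last assertion holds because each doubling multiplies $b$ by two.
\end{proof}

Proposition~\ref{prop:main} also applies to the representations used in \cite{CH,GGLW}. The next statement should be compared with the lower bound in \cite[Theorem~1.2]{GGLW}. There the longitude eigenvalue varies along a curve, and the bound is obtained for the augmentation rank.

\begin{corollary}
Let $\pi$ be an irreducible representation of $G(\K_1)$ on a $d$-dimensional vector space $W$ such that $\pi(m_1)-1$ has rank one. Assume that $l_1m_1^t$ acts on the image of $\pi(m_1)-1$ by a scalar that is not a root of unity. Then every $j$-fold iterated Whitehead double of $\K_1$, $j\geq1$, whose first twisting number is $t$ has meridional rank at least $2^jd$.
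\end{corollary}

\begin{proof}
Put $W_U=\sum_{g\in U}(\pi(g)-1)W$ and $\kappa(U,\E)=\dim W_U$. Then $W_B=W$ and $W_{\langle U,U'\rangle}=W_U+W_{U'}$, so (K1) and (K2) hold. If $U$ contains a non-trivial power of $(l_V)_e$, then $W_U$ contains the line $(\pi(m_e)-1)W$. This gives (K3). Apply Propositions~\ref{prop:whitehead} and~\ref{prop:main}, and then Theorem~\ref{thm:schubert}(1).
\end{proof}

\begin{remark}\label{rem:even}
Hypothesis \eqref{eq:hyp} enters only through Lemma~\ref{lem:companion}, and that lemma needs some hypothesis. In the group of a Whitehead double, $\ell x^2=(l_Vxl_V^{-1})(x^{-1}x_2x)$ is a product of two meridians. This is the immersed pair of pants studied in \cite{Agol}.

Suppose that $G(\K_1)$ had a minimal meridional generating set $m_1,z_2,\dots,z_{w_1}$ with $l_1m_1^t\in\langle z_2,\dots,z_{w_1}\rangle$. Replacing each $z_i$ by two meridians of the $t$-twisted double $\K$ and adjoining $x$ would give $w(\K)\le2w_1-1$. So any proof of $w(\K)=2w(\K_1)$ without \eqref{eq:hyp} must rule out such generating sets. We know of no example. Note that $w(\K)<2w(\K_1)$ implies $w(\K)<2b(\K_1)=b(\K)$.
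\end{remark}

\section{Connected sums and braid satellites}

\begin{proof}[Proof of Theorem~\ref{thm:schubert}(2)]
Put $G_i=G(\K_i)$ and $\K=\K_1\#\K_2$. Then $G=G(\K)=G_1\ast_{\langle m\rangle}G_2$ and $P(\K)=\langle m,l_1l_2\rangle$, where $l_i$ is the longitude of $\K_i$. Let $e_0=v_1v_2$ be the base edge of $T$, and put $m_e=gmg^{-1}$ for $e=ge_0$. Rank functions on $G_1$ and $G_2$ give, by conjugation, a rank function $\rho_v$ on every vertex stabilizer $G_v$. All their values are finite.

Call an edge $e$ of a marked tree \emph{full} if $m_{\bar e}\in H_e$, and put
\[
c(\B)=\sum_y\rho_{\bar y}(H_y)-\#\{\text{full edges}\}.
\]
Both ends of a full edge contribute at least one to the sum, and $Y$ is a tree, so $c(\B)\ge0$.

A fold does not increase the sum, by (R2). It decreases the number of full edges by at most one, and only if both folded edges are full. In that case the sum also decreases, by (R3). This gives (C1). For (C2), suppose that $H_y\cap G_{\bar e}\not\le H_z$ for an edge $e=yz$. Then $e$ is not full and $H_y$ contains a non-trivial power of $m_{\bar e}$. Adjoin $m_{\bar e}$ to $H_y$ and $H_z$. The term of $y$ is unchanged by (R4), the term of $z$ grows by at most one, and $e$ becomes full. So $c$ is a cost.

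Condition (R1) for $\rho_c$ is clear. Conditions (R2) and (R3) follow by gluing two marked trees given by Lemma~\ref{lem:fold} at vertices over $v_1$. For (R4), let $1\ne s=m^j(l_1l_2)^k\in U$. If $k=0$, apply Lemma~\ref{lem:fold} at $v_1$ and adjoin $m$ to the group of the vertex over $v_1$. This does not increase $c$.

Now let $k\ne0$, and let $\B$ be a folded marked tree realizing $\rho_c(U)$. The element $s$ translates along the line with edges
\[
\dots,\ e_0,\ l_1e_0,\ l_1l_2e_0,\ l_1l_2l_1e_0,\ \dots
\]
Two consecutive edges have the form $ge_0$ and $gl_ie_0$, where $g$ commutes with $m$, and they meet at $gv_i$. The line lies in the $H(\B)$-invariant subtree whose quotient is the finite tree $Y$, so its projection to $Y$ backtracks. Hence $H(\B)$ contains an element taking some $ge_0$ to the next edge $gl_ie_0$. This element lies in $gl_i\langle m\rangle g^{-1}$, so it is a non-trivial element of $gP(\K_i)g^{-1}$. After translating $\B$ by an element of $H(\B)$, there is a vertex $y$ over $gv_i$. By \eqref{eq:folded} and (R4), adjoining $gmg^{-1}=m$ to $H_y$ does not increase $c$. Thus $\rho_c$ is a rank function.

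Finally, let $\B$ be a folded marked tree realizing $\rho_c(G)$. By \eqref{eq:folded}, $H_y=G_{\bar y}$ for all $y$. As no fold applies, every vertex has valence one. So $Y$ is a single full edge, and $\rho_c(G)=\rho_{v_1}(G_1)+\rho_{v_2}(G_2)-1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm02}]
\renewcommand{\qedsymbol}{}
\end{proof}
\vspace{-2\baselineskip}

\begin{proof}[Proof of Theorem~\ref{thm:class}]
Since $\hw\le w\le b$, it suffices to show that $\hw=b$ on $\mathcal K$. This holds for the knots in (1) by Lemma~\ref{lem:tame}, and for the knots in (2) by \eqref{eq:hat}. By Schubert's theorems \cite{Schubert,Schultens}, $b(\K_1\#\K_2)=b(\K_1)+b(\K_2)-1$, and a braid pattern with $n$ strands, which has wrapping number $n$, multiplies $b$ by $n$. A Whitehead pattern has wrapping number two and multiplies $b$ by two. By Theorem~\ref{thm:schubert}, all three operations in (3) preserve the equality $\hw=b$.
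\end{proof}

\end{document}
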